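\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,hyperref}

\title[The Edgewise Domination Bound]{A Short Proof of the Edgewise Domination Bound on the Projective Dimension of a Squarefree Monomial Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathrm{k}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dao and Schweig which bounds the projective dimension of a squarefree monomial ideal in terms of edgewise domination. The proof is a single induction on the number of generators, and it uses only one short exact sequence and the Koszul complex. We then show that the same argument yields a sharper bound due to Kim and Kim.
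\end{abstract}

\maketitle

\section{Introduction}

Let $S = \K[x_1, \ldots, x_n]$ be a polynomial ring over an arbitrary field $\K$. The supports of the minimal generators of a squarefree monomial ideal of $S$ form a \emph{clutter} $\C$ on the vertex set $V(\C) = \{1, \ldots, n\}$, and we denote the ideal by $I(\C)$. The projective dimension of $S/I(\C)$ may vary with the field, so it is natural to look for bounds which depend on $\C$ alone. Such bounds also have topological content, since they force homology groups of the associated Stanley--Reisner complex to vanish.

Dao and Schweig obtained a bound of this kind from the \emph{edgewise domination} number $\epsilon(\C)$, whose definition is recalled in Section \ref{secdom}. They treated graphs in \cite{DS1}, and proved the general statement in \cite[Theorem 3.2]{DS2}.

\medskip
\noindent
\textbf{Theorem \ref{main}.} \emph{Every clutter $\C$ satisfies $\pd(S/I(\C)) \leq |V(\C)| - \epsilon(\C)$.}
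\medskip

The proof in \cite{DS2} branches on the neighbors of a vertex, one after another. It rests on a general lemma about hereditary classes of clutters. Checking the hypotheses of that lemma takes two constructions which lift dominating sets from smaller clutters, together with a count of the vertices that become isolated.

A second approach branches on an edge, which is either deleted or contracted. For graphs this idea is due to Meshulam \cite{Mes}. Kim and Kim \cite{KK} extended it to hypergraphs, and Taylan \cite{Tay} used it to bound the homotopical connectivity of independence complexes in terms of $\epsilon(\C)$. The work closest to ours is \cite{KK}, whose bound on Leray numbers implies Theorem \ref{main} by way of Hochster's Formula and Alexander duality (see Section \ref{seckk}). That approach uses Mayer--Vietoris sequences for complexes of noncovers, and it again compares domination numbers by lifting dominating sets from smaller hypergraphs.

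Our recursion is the algebraic form of the one used by Meshulam and by Kim and Kim, and we claim no novelty for it. The simplification lies in the statement which is proved by induction, Lemma \ref{key}. In it the clutter, the ring and the number $\epsilon(\C)$ stay fixed, and the induction merely records the edges contracted so far. Hence no two domination numbers are ever compared and no dominating set is lifted. The definition of $\epsilon(\C)$ is used once, in the base case. The proof needs no preliminary reductions for isolated vertices or for trivial or nested edges, and it uses neither simplicial homology nor duality.

Section \ref{secpre} fixes notation and records the exact sequence we need, and Section \ref{secdom} proves Theorem \ref{main}. These two sections are self-contained. In Section \ref{seckk} we recover the bound of Kim and Kim, and in Section \ref{sechom} we recall the consequence for simplicial homology.

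\section{Preliminaries}\label{secpre}

\begin{definition}
A \emph{clutter} $\C$ on $V(\C) = \{1, \ldots, n\}$ is a family $E(\C)$ of nonempty, pairwise incomparable subsets of $V(\C)$, called \emph{edges}. An edge with one element is \emph{trivial}, and a vertex lying in no edge is \emph{isolated}. Two vertices are \emph{neighbors} if they lie in a common edge.
\end{definition}

For $A \subseteq V(\C)$ we put $x^A = \prod_{v \in A} x_v$, so that $I(\C) = (x^e : e \in E(\C))$. Our induction runs over the following ideals.

\begin{definition}
For $H \subseteq E(\C)$ and $W \subseteq V(\C)$, let
\[
I(H, W) = (x^{e \setminus W} : e \in H) \quad \text{and} \quad \pd(H, W) = \pd(S/I(H, W)).
\]
The zero module is given projective dimension $-\infty$.
\end{definition}

Note that $I(E(\C), \emptyset) = I(\C)$. The next lemma is the usual mapping cone estimate, written in this notation.

\begin{lemma}\label{cone}
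If $e \in H$ and $H' = H \setminus \{e\}$, then
\[
\pd(H, W) \leq \max\{\pd(H', W),\ \pd(H', W \cup e) + 1\}.
\]
\end{lemma}

\begin{proof}
Put $m = x^{e \setminus W}$. Then $I(H, W) = (I(H', W), m)$. The colon of a monomial ideal by a monomial is computed one generator at a time, so $I(H', W) : m = I(H', W \cup e)$. Thus the sequence
\[
0 \longrightarrow \frac{S}{I(H', W \cup e)} \xrightarrow{\ \cdot m\ } \frac{S}{I(H', W)} \longrightarrow \frac{S}{I(H, W)} \longrightarrow 0
\]
is exact, and the long exact sequence of $\Tor^S(-, \K)$ gives the inequality.
\end{proof}

\section{Domination in Clutters}\label{secdom}

\begin{definition}[{\cite[Definition 3.1]{DS2}}]
A set $F \subseteq E(\C)$ \emph{dominates} a vertex $v$ if $v$ lies in an edge of $F$, or has a neighbor lying in an edge of $F$, or lies in a trivial edge of $\C$. The set $F$ is \emph{edgewise dominant} if it dominates every non-isolated vertex. The least size of an edgewise dominant set is denoted by $\epsilon(\C)$.
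\end{definition}

\begin{theorem}[Dao--Schweig]\label{main}
Every clutter $\C$ satisfies
\[
\pd(S/I(\C)) \leq |V(\C)| - \epsilon(\C).
\]
\end{theorem}

We prove a more general inequality, which is better suited to induction.

\begin{lemma}\label{key}
Let $F, H \subseteq E(\C)$, and let $W$ be the union of the edges in $F$. Then
\begin{equation}\label{ineq}
\pd(H, W) \leq n - \epsilon(\C) + |F| - |W|.
\end{equation}
\end{lemma}

\begin{proof}
We induct on $|H|$, for all $F$ at once. If some edge of $H$ is contained in $W$, then $I(H, W) = S$ and there is nothing to prove.

Suppose some $e \in H$ has at least two vertices outside $W$. Adding $e$ to $F$ raises $|F|$ by one and $|W|$ by at least two, so it lowers the right side of \eqref{ineq} by at least one. By induction, applied to $H \setminus \{e\}$ with $F$ and with $F \cup \{e\}$, both terms of the maximum in Lemma \ref{cone} are therefore at most the right side of \eqref{ineq}.

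In the remaining case, which includes $H = \emptyset$, every edge of $H$ has exactly one vertex outside $W$. Let $T$ be the set of these vertices. Then $I(H, W) = (x_v : v \in T)$, so $\pd(H, W) = |T|$ by the Koszul complex. The set $F$ dominates every vertex of $W$. It also dominates every $v \in T$: if $e \setminus W = \{v\}$, then either $e$ is trivial or $v$ has a neighbor in $W$. Adding to $F$ one edge through each non-isolated vertex outside $W \cup T$ thus produces an edgewise dominant set $F'$. Since $W$ and $T$ are disjoint,
\[
\epsilon(\C) \leq |F'| \leq |F| + n - |W| - |T|,
\]
which is \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F = \emptyset$ and $H = E(\C)$ in Lemma \ref{key}.
\end{proof}

\begin{remark}
No vertex of $W \cup T$ is isolated, so the final count remains valid when $n$ is replaced by the number of non-isolated vertices. The same replacement can therefore be made in Theorem \ref{main}. Note also that the incomparability of the edges was never used.
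\end{remark}

\section{Kim and Kim's Bound on Projective Dimension}\label{seckk}

Suppose $\C$ has no isolated vertices. Following \cite{KK}, let $\gamma_E(\C)$ be the least size of a set $F \subseteq E(\C)$ with the following property: every vertex $v$ lies in an edge $e$ such that $e \setminus \{v\}$ is contained in the union of the edges in $F$. Such a set is edgewise dominant, so $\gamma_E(\C) \geq \epsilon(\C)$.

Kim and Kim \cite[Theorem 1.6(c)]{KK} show, with coefficients in $\mathbb{Z}/2\mathbb{Z}$, that the complex of noncovers of $\C$ has Leray number at most $n - \gamma_E(\C) - 1$. This complex is the Alexander dual of the Stanley--Reisner complex of $I(\C)$. By Hochster's Formula and Terai's duality theorem (see \cite[Chapter 5]{MS}), its Leray number is $\pd(S/I(\C)) - 1$. Their theorem thus takes the following form, which our argument proves directly over any field.

\begin{theorem}[Kim--Kim]
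If $\C$ has no isolated vertices, then
\[
\pd(S/I(\C)) \leq |V(\C)| - \gamma_E(\C).
\]
\end{theorem}

\begin{proof}
The only property of $\epsilon(\C)$ used in the proof of Lemma \ref{key} is the inequality $\epsilon(\C) \leq |F'|$, so it suffices to check that $\gamma_E(\C) \leq |F'|$. A vertex outside $T$ lies in an edge of $F'$, and this edge serves as $e$. A vertex $v \in T$ lies in an edge $e$ with $e \setminus \{v\} \subseteq W$, and $W$ is contained in the union of the edges in $F'$.
\end{proof}

\section{Homological Consequences}\label{sechom}

For completeness, we recall from \cite[Section 6]{DS2} what Theorem \ref{main} says about simplicial complexes.

\begin{corollary}
Let $\Delta$ be a simplicial complex on $\{1, \ldots, n\}$ whose minimal non-faces form the clutter $\C$. Then $\tilde{H}_j(\Delta; \K) = 0$ for all $j < \epsilon(\C) - 1$.
\end{corollary}

\begin{proof}
Hochster's Formula \cite[Corollary 5.12]{MS} states that $\tilde{H}_j(\Delta; \K)$ has the same dimension as the component of $\Tor^S_{n-j-1}(S/I(\C), \K)$ in multidegree $(1, \ldots, 1)$. If $j < \epsilon(\C) - 1$, then $n - j - 1 > n - \epsilon(\C)$, and this module vanishes by Theorem \ref{main}.
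\end{proof}

\begin{thebibliography}{9}

\bibitem{DS1}
H.~Dao and J.~Schweig, \emph{Projective dimension, graph domination parameters, and independence complex homology}, J. Combin. Theory Ser. A \textbf{120} (2013), 453--469.

\bibitem{DS2}
H.~Dao and J.~Schweig, \emph{Bounding the projective dimension of a squarefree monomial ideal via domination in clutters}, Proc. Amer. Math. Soc. \textbf{143} (2015), 555--565. Numbering follows arXiv:1301.2665.

\bibitem{KK}
J.~Kim and M.~Kim, \emph{Domination numbers and noncover complexes of hypergraphs}, J. Combin. Theory Ser. A \textbf{180} (2021), 105408. Numbering follows arXiv:2101.01850.

\bibitem{Mes}
R.~Meshulam, \emph{Domination numbers and homology}, J. Combin. Theory Ser. A \textbf{102} (2003), 321--330.

\bibitem{MS}
E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Graduate Texts in Mathematics 227, Springer, New York, 2005.

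\bibitem{Tay}
D.~Taylan, \emph{Bounds on the connectivity of the independence complexes of hypergraphs}, arXiv:2411.10365 (2024).

\end{thebibliography}

\end{document}
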